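\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\et}{\text{\rm\'et}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\bB}{\mathbb B}
\newcommand{\bD}{\mathbb D}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\rB}{\mathrm B}
\newcommand{\sL}{\mathsf L}
\newcommand{\tM}{\widetilde M}
\newcommand{\Perfd}{\mathrm{Perfd}}
\newcommand{\Sous}{\mathrm{Sous}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
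\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Gerb}{Gerb}
\DeclareMathOperator{\band}{band}
\DeclareMathOperator{\Tot}{Tot}

\title[Artin stacks and gerbes on perfectoid spaces]{$v$-descent for Artin stacks
and gerbes with arbitrary band on perfectoid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the \'etale stack on perfectoid spaces associated with any algebraic
or rigid analytic Artin $n$-stack is already a $v$-stack, in every characteristic.
Over $\Qp$ we also prove that a $v$-gerbe whose automorphism groups are
$v$-locally smooth is \'etale locally neutral. We deduce an equivalence between
$v$-gerbes and \'etale gerbes for every band that is $v$-locally the band of a
rigid group. Long, Wang, Wu and Yi proved the case of the trivial band. The proofs
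rest on a Newton iteration for sections of smooth Kan fibrations over
$v$-hypercovers.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a perfectoid space and $\nu\colon X_v\to X_\et$ the natural morphism of
sites.

\subsection{Known results}
Torsors on $X_v$ and on $X_\et$ agree for $\mathbb G_a$ by Scholze
\cite[Proposition 8.8]{ECD}, for $\mathrm{GL}_n$ by Kedlaya--Liu
\cite[Theorem 3.5.8]{KL}, and hence for linear algebraic groups
\cite[\S19.5]{SW}. Now let $X$ lie over a non-archimedean field $K\supset\Qp$, and
let $G$ be a rigid group over $K$. Heuer \cite[Theorem 1.1]{Heu} proved that
$R^1\nu_*G=1$, and that $R\nu_*G=G$ if $G$ is commutative. Commutative smooth
families of groups in characteristic $0$ are treated by Heuer--Xu \cite[\S3]{HX}
and Gerth \cite{Ger}. From Heuer's theorem, Long, Wang, Wu and Yi
\cite[Theorem 1.1]{LWWY} deduced an equivalence
\begin{equation}\label{eq:LWWY}
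\nu_*\colon \Gerb(X_v;G)\xrightarrow{\ \sim\ }\Gerb(X_\et;G)
\end{equation}
for gerbes with trivial band, that is, with band $\band(G)$. Descent in the
$v$-topology is also known for some other particular stacks, notably for perfect
complexes over $\cO$ and $\cO^+$ by Li--Nizio\l--Reinecke--Zavyalov \cite{LNRZ},
extending work of Ansch\"utz--Le Bras; see also \cite{GHILZ}.

\subsection{New results}
The statements about torsors say that the \'etale classifying stack $\rB G$ is a
$v$-stack. We show that this holds for all Artin stacks.

\begin{mainthm}\label{A}
Let $\cY$ be an Artin $n$-stack, $n<\infty$, either algebraic, or rigid analytic
over a non-archimedean field of residue characteristic $p$. Then the associated
\'etale stack on perfectoid spaces satisfies $v$-hyperdescent. In the algebraic
case this applies to the \'etale sheafifications of both
\[
\Spa(R,R^+)\mapsto\cY(R)\qquad\text{and}\qquad\Spa(R,R^+)\mapsto\cY(R^+).
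\]
\end{mainthm}

There is no assumption on the characteristic, on the singularities of $\cY$, on its
stabilisers, or on separatedness. The precise and more general statement is
Theorem~\ref{thm:artin}. It is a perfectoid analogue of the theorem of Artin and
To\"en that Artin stacks satisfy fppf descent \cite{Toe}.

\begin{maincor}\label{B}
Let $X$ be a perfectoid space of any characteristic and $G\to X$ a smooth adic
group. Then $R^1\nu_*G=1$. If $G$ is commutative, then $R^q\nu_*G=0$ for all $q>0$.
\end{maincor}

Our method also applies to objects that are only known to be smooth after a
$v$-cover. Call a $v$-sheaf $F$ over $X$ \emph{$v$-locally smooth} if there is a
$v$-cover $X_0\to X$ such that $F\times_XX_0$ is represented by a smooth adic space
over $X_0$.

\begin{mainthm}\label{C}
Let $X$ be a perfectoid space over $\Qp$.
\begin{enumerate}
\item A $v$-locally smooth sheaf over $X$ has open image, and has sections \'etale
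locally on its image. In particular $R^1\nu_*H=1$ for every $v$-locally smooth
group $H$.
\item If $H$ is a commutative $v$-locally smooth group, then $R^q\nu_*H=0$ for
$q>0$.
\item Let $\cG$ be a category fibred in groupoids over perfectoid $X$-spaces whose
automorphism presheaves are $v$-locally smooth $v$-sheaves. Then $\cG$ is a gerbe
for the $v$-topology if and only if it is a gerbe for the \'etale topology. In
particular, a $v$-gerbe that is $v$-locally of the form $\rB G$ with $G$ smooth is
\'etale locally neutral.
\end{enumerate}
\end{mainthm}

Finally we remove the restriction on the band in \eqref{eq:LWWY}. Call a smooth adic
group over a perfectoid space \emph{admissible} if its unit section is a closed
immersion of $v$-sheaves and the centre of its $v$-sheaf is represented by a smooth
commutative group. Any base change of a rigid group over $K\supset\Qp$ is
admissible: such groups are smooth and separated, and their centres are again rigid
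groups \cite[\S2]{LWWY}.

\begin{mainthm}\label{D}
Let $X$ be a perfectoid space and $L$ a band on $X_v$. Assume one of the following.
\begin{enumerate}
\item[(i)] $X$ lies over $\Qp$, and $L$ is $v$-locally the band of an admissible
group, for example of a rigid group.
\item[(ii)] $X$ has any characteristic, and $L$ is the band of an admissible group
over $X$.
\end{enumerate}
Then $L$ determines a band $L_\et$ on $X_\et$, and
\[
\nu_*\colon\Gerb(X_v;L)\longrightarrow\Gerb(X_\et;L_\et)
\]
is an equivalence of $2$-categories. If $L=\band(G)$ with $G$ admissible, then
$L_\et=\band(\nu_*G)$.
\end{mainthm}

Case (i) does not reduce to \eqref{eq:LWWY} by \'etale descent, because $L$ need not
become trivial on any \'etale cover (Example~\ref{ex:band}). The hypothesis on the
centre cannot be dropped from Theorem~\ref{D} (Example~\ref{ex:centre}), although
Theorem~\ref{C}(3) does not need it. We do not claim that $v$-locally smooth sheaves
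are representable.

\subsection{Method}
Everything follows from one existence theorem for sections,
Theorem~\ref{thm:sections}. It uses no group structure and no exponential, and its
only cohomological input is the almost acyclicity of $\cO^+$. Three ideas are
borrowed. Approximating a $v$-cover by open subsets of balls is due to Scholze
\cite{ECD}; see also \cite[\S IV.3]{FS} and \cite{Heu}. Presenting higher stacks by
Kan objects follows Duskin, Glenn and Pridham \cite{Pri}. Running Newton's method
through a ring of bounded nets modulo null nets is modelled on the ``defect
diminishing'' argument of \cite{DGLT}.

\section{Preliminaries}

\subsection{Adic spaces}
Let $\Perfd\subset\Sous$ be the categories of perfectoid and of sousperfectoid
spaces, of any characteristic, with a cutoff cardinal as in \cite[\S4]{ECD}. A
\emph{stack} is a hypercomplete sheaf of $\infty$-groupoids on $\Perfd$. A map of
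stacks is \emph{surjective} if it is an effective epimorphism. An analytic adic
space $Z$ defines the $v$-sheaf $\Hom(-,Z)$, which we also denote by $Z$.

Write $\bD^\rho_T$ for the closed unit polydisc of dimension $\rho$ over $T$. A map
$Z\to T$ in $\Sous$ is \emph{smooth} if locally it factors through an \'etale map to
some $\bD_T^\rho$. Smooth maps are stable under composition and base change. They
have relative tangent bundles, compatible with base change, and a smooth map between
smooth $T$-spaces is surjective on tangent bundles \cite[\S IV.4.1]{FS}. A map of
presheaves on $\Sous$ is a \emph{smooth cover} if each of its base changes to an
object of $\Sous$ is represented by a smooth surjective map. We use the following
facts.

\begin{enumerate}
\item[(F1)] $\cO$ and $\cO^+$ are $v$-sheaves. For $T$ affinoid perfectoid and
$q>0$, the module $H^q_v(T,\cO^+)$ is almost zero
\cite[Theorem 8.7, Proposition 8.8]{ECD}.
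\item[(F2)] An analytic adic space and its diamond have the same \'etale site. The
category of qcqs \'etale objects over a cofiltered limit of spatial diamonds is the
$2$-colimit of these categories over the terms
\cite[Lemma 15.6, Proposition 11.23]{ECD}.
\item[(F3)] The functor $Z\mapsto\Hom(-,Z)|_{\Perfd}$ is fully faithful on adic
spaces that are smooth over some perfectoid space over $\Qp$ (\cite[\S2]{Heu2},
recalled in \cite[\S2.4]{HX}). This is used only in Section~\ref{sec:twisted}.
\end{enumerate}

Let $\bB$ be the $v$-sheaf $\cO^{\flat+}$. If $T=\Spa(R,R^+)$ is affinoid perfectoid
and $I$ is a set, then $T\times\bB^I$ is the affinoid perfectoid space with ring
$R\langle t_i^{1/p^\infty}:i\in I\rangle$. The letter $\varpi$ denotes a
pseudo-uniformiser of the base. The next lemma is well known.

\begin{lem}\label{lem:ball}
Let $V\subset T\times\bB^I$ be open. Every point in the image of $V\to T$ has an
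\'etale neighbourhood that lifts to $V$. In particular the image is open.
\end{lem}

\begin{proof}
By tilting we may assume that $T$ has characteristic $p$. After shrinking, $V$ is the
preimage of a rational subset $\{|f_1|,\dots,|f_r|\le|g|\ne0\}$ of some $\bD^\rho_T$,
with $f_j$ and $g$ polynomials. It suffices to lift to this subset.

Let $\Spa(C,C^+)\to T$ be the limit of the affinoid \'etale neighbourhoods $T'$ of a
geometric point over the given point. The inequalities have a solution with integral
coordinates in a valued field extension of $(C,C^+)$. Algebraically closed
non-trivially valued fields are existentially closed, so there is a solution
$a\in(C^+)^\rho$; compare \cite[Lemma 9.5]{ECD}. It remains a solution when changed
by a multiple of a high power of $\varpi$. So we may assume that $a$ comes from
$\cO^+(T')^\rho$ for some $T'$. Now shrink $T'$ to the open set where the inequalities
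hold.
\end{proof}

It follows that a smooth map $Z\to T$ to a perfectoid space is open, and that
\emph{smooth covers are surjective as maps of $v$-sheaves}. Indeed, pull the charts
of $Z$ back along the surjections $T\times\bB^\rho\to\bD^\rho_T$. This gives
perfectoid spaces that cover $Z$ and whose maps to $T$ are open.

\begin{lem}\label{lem:tube}
Let $(V_i)$ be a cofiltered family of rational subsets of an affinoid perfectoid
space $V$, and let $Y=\varprojlim V_i$. Let $t\colon Z\to\bD^\rho_V$ be qcqs and
\'etale, and let $s\colon Y\to Z$ be a map over $V$. Then for some $i$ there is an
open immersion $\bD^\rho_{V_i}\to Z$ over $V$ through which $s$ factors.
\end{lem}

\begin{proof}
Let $a=t\circ s\in\cO^+(Y)^\rho$. We have
$\cO^+(Y)/\varpi^r=\varinjlim\cO^+(V_i)/\varpi^r$. Consider the subsets
$\{|t-b|\le|\varpi|^r\}\subset\bD^\rho_{V_i}$, for all $i$, all $r\ge0$, and all
$b\in\cO^+(V_i)^\rho$ with $b|_Y\equiv a\bmod\varpi^r$. They form a cofiltered family
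whose limit, as a $v$-sheaf, is the graph of $a$. The map $s$ is a section of $t$ over
this limit. By (F2) it extends to a section over one member of the family. That member
is isomorphic to $\bD^\rho_{V_i}$, and a section of an \'etale map is an open
immersion.
\end{proof}

\subsection{Semi-simplicial objects}
A semi-simplicial object $E_\bullet$ has face maps $d_j$ but no degeneracies. It is
\emph{augmented} if it has a term $E_{-1}$. For a finite ordered set $J$ put
$E_J=E_{|J|-1}$. Put $[k]=\{0,\dots,k\}$ and $[-1]=\emptyset$. The ordered disjoint
union is written $[m]*[k]=[m+1+k]$.

A \emph{subcomplex} $\Sigma\subset\Delta^k$ is a family of subsets of $[k]$ that
contains $\emptyset$ and is closed under taking subsets. Examples are
\[
\partial\Delta^k=\{J:J\ne[k]\},\qquad\Lambda^k_w=\{J:J\cup\{w\}\ne[k]\}.
\]
The join $\Sigma*\Sigma'$ consists of the sets $J*J'$ with $J\in\Sigma$ and
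$J'\in\Sigma'$. Put $E(\Sigma)=\varprojlim_{J\in\Sigma}E_J$, omitting $J=\emptyset$ if
there is no augmentation, and put $M_kE=E(\partial\Delta^k)$.

Call $\Sigma$ a \emph{cone with apex $w$} if $J\in\Sigma$ implies
$J\cup\{w\}\in\Sigma$. Then $E(\Sigma)$ is the limit over the sets $J\ni w$ alone, so
it does not involve $E_{-1}$. Let $\Sigma\subset\Sigma'$ be cones with apex $w$. Add
the missing sets $J\ni w$ in order of size, each together with $J\setminus\{w\}$. This
shows:
\begin{equation}\label{eq:cone}
E(\Sigma')\to E(\Sigma)\text{ is a composite of base changes of horn maps }
E_r\to E(\Lambda^r_j),\ r\ge1 .
\end{equation}

An augmented semi-simplicial stack is a \emph{hypercover} if $E_k\to M_kE$ is
surjective for all $k\ge0$. In that case $E(\Sigma')\to E(\Sigma)$ is surjective for
all subcomplexes $\Sigma\subset\Sigma'$. We need two standard facts, for the \'etale
topology and for the $v$-topology.
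\begin{enumerate}
\item[(H1)] If $E_\bullet$ is a hypercover, then $E_{-1}$ is the colimit $|E_\bullet|$
\cite[\S A.5.3]{SAG}.
\item[(H2)] If $U_\bullet$ is a semi-simplicial sheaf of sets whose horn maps are all
surjective, then $U_\bullet\to|U_\bullet|$ is a hypercover.
\end{enumerate}
For (H2), our topoi are locally coherent, so they have enough points and we may pass
to stalks. A Kan semi-simplicial set admits degeneracies \cite[Theorem 5.7]{RS}. In a
Kan complex, every null-homotopy of a map from $\partial\Delta^k$ is represented by a
$k$-simplex, which is the assertion.

An \emph{affinoid hypercover} is a $v$-hypercover all of whose terms, including the
augmentation, are affinoid perfectoid. By (F1) and the descent spectral sequence,
every affinoid hypercover $T_\bullet$ satisfies
\begin{equation}\label{eq:acyclic}
\varpi\cdot H^q(\cO^+(T_\bullet))=0\qquad\text{for all }q>0 .
\end{equation}

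\section{Sections of smooth fibrations}

Let $X_\bullet$ be an affinoid hypercover of $X=X_{-1}$. For a map
$W_\bullet\to X_\bullet$ of semi-simplicial sousperfectoid spaces and a subcomplex
$\Sigma\subset\Delta^k$, put
\[
W[\Sigma]=W(\Sigma)\times_{X(\Sigma)}X_k .
\]
Here $W_{-1}=X$, and limits are formed in presheaves on $\Sous$.

\begin{defi}
Let $n\ge0$. The map $W_\bullet\to X_\bullet$ is a \emph{smooth $n$-fibration} if
$W_0\to X_0$ is a smooth cover, and every horn map $W_k\to W[\Lambda^k_w]$ is a smooth
cover for $k\ge1$ and an isomorphism for $k>n$.
\end{defi}

For cones $\Sigma\subset\Sigma'\subset\Delta^k$ with the same apex, the argument for
\eqref{eq:cone} then shows that $W[\Sigma']\to W[\Sigma]\to X_k$ are smooth covers of
sousperfectoid spaces. Moreover $W[\Sigma]$ is an iterated fibre product along smooth
maps. So its tangent bundle over $X_k$ is the limit, over the non-empty $J\in\Sigma$,
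of the pullbacks of the tangent bundles of $W_J\to X_J$.

\begin{thm}\label{thm:sections}
Let $W_\bullet\to X_\bullet$ be a smooth $n$-fibration. Then there are an \'etale cover
$X'\to X$, a $v$-hypercover $X'_\bullet$ of $X'$ by perfectoid spaces, and a
semi-simplicial map $X'_\bullet\to W_\bullet$ over $X$.
\end{thm}

The proof occupies the rest of this section. Put $N=n+2$. Until Step 7, we construct
semi-simplicial objects only in degrees $\le N$. For an augmented object $E_\bullet$
over $X_\bullet$, put
\[
\tM_{-1}E=X,\qquad\tM_kE=M_kE\times_{M_kX}X_k\quad(k\ge0).
\]
Extending $E_{<k}$ to degree $k$ over $X_\bullet$ means giving a map $E_k\to\tM_kE$. If
the terms of $E_{<k}$ are affinoid perfectoid, so is $\tM_kE$.

\subsection*{Step 1. A section over a $v$-cover}
For $k\ge-1$ put $E_k=W_{[n]*[k]}$. The inclusions $[k]\subset[n]*[k]$ give maps
$E_\bullet\to W_\bullet\to X_\bullet$. We claim that every $E_k\to\tM_kE$ is
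$v$-surjective. For $k=-1$ this map is $W_n\to X_n\to X$. For $k\ge0$, let
$\Sigma=\Delta^n*\partial\Delta^k$, a cone with apex $0\in[n]$. The map is the
composite
\[
W_{n+1+k}\longrightarrow W(\Sigma)\times_{X(\Sigma)}X_{n+1+k}
\longrightarrow W(\Sigma)\times_{X(\Sigma)}X(\Sigma\cup\Delta^k)=\tM_kE ,
\]
where the equality uses $\Sigma\cap\Delta^k=\partial\Delta^k$. The first arrow is a
smooth cover. The second is $v$-surjective because $X_\bullet$ is a hypercover.

By induction on $k=-1,\dots,N$ we can therefore construct an augmented object
$Y_\bullet$ with affinoid perfectoid terms, and a map $Y_\bullet\to E_\bullet$ over
$X_\bullet$, such that each $Y_k\to\tM_kY$ is a $v$-cover. Let
$s_k\colon Y_k\to E_k\to W_k$ be the composite. At each stage $k\ge0$ we replace $Y_k$
by the disjoint union of a finite rational cover. We can thus arrange that $s_k$ maps
each piece into an affinoid open of $W_k$ that is \'etale over some $\bD^\rho_{X_k}$.

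\subsection*{Step 2. Approximating $Y_\bullet$}
Put $I_k=\cO^{\flat+}(Y_k)$. Define $P_\bullet$ and $Y_\bullet\to P_\bullet$
inductively by $P_k=\tM_kP\times\bB^{I_k}$, using the tautological map
$Y_k\to\bB^{I_k}$. The map $\cO^{\flat+}(P_k)\to\cO^{\flat+}(Y_k)$ is surjective.
Hence $Y_k$ is the limit of the rational subsets
$\{|h_1|,\dots,|h_r|\le|\varpi^\flat|^m\}$ of $P_k$, where the $h_j$ lie in the kernel
and $\varpi^\flat$ is a pseudo-uniformiser of $X^\flat$. By compactness of the
constructible topology, every open set containing $Y_k$ contains one of these subsets.

A \emph{neighbourhood} of $Y_\bullet$ is an augmented subobject $V_\bullet$ with
$Y_\bullet\subset V_\bullet\subset P_\bullet$, such that each $V_k\subset P_k$ is
rational and each $V_k\to\tM_kV$ is surjective.

\smallskip\noindent\emph{Claim.} Given open sets $Y_k\subset O_k\subset P_k$, there is a
neighbourhood with $V_k\subset O_k$ for all $k$.

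\smallskip
We prove this for the truncations in degrees $\le k$, by induction on $k$. We may
assume that $O_k$ is rational. For $k=-1$ take $V_{-1}=O_{-1}$. Let $k\ge0$. The image
$O'$ of $O_k$ in $\tM_kP$ is open by Lemma~\ref{lem:ball}, and it contains $\tM_kY$. By
induction, the neighbourhoods $V_{<k}$ of $Y_{<k}$ form a cofiltered family with limit
$Y_{<k}$. So the rational subsets $\tM_kV\subset\tM_kP$ have intersection $\tM_kY$. By
compactness there is a $V_{<k}\subset O_{<k}$ with $\tM_kV\subset O'$. Take
$V_k=O_k\times_{\tM_kP}\tM_kV$. This proves the claim.

\smallskip
Thus the neighbourhoods form a cofiltered family $(V_{i,\bullet})_i$ with limit
$Y_\bullet$. Write
\[
V_{i,k}=\Spa(A_i^k,A_i^{k,+}),\qquad Y_k=\Spa(A^k,A^{k,+}).
\]
Then $A^{k,+}$ is the $\varpi$-adic completion of $\varinjlim_iA_i^{k,+}$. We write
$\delta_j=d_j^*$ for the coface maps. Each of these Huber pairs $(R,R^+)$ carries the
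complete, submultiplicative, ultrametric norm
\[
\|a\|=\inf\{2^{-m}:m\in\mathbb Z,\ a\in\varpi^mR^+\}.
\]
Its unit ball is $R^+$, it satisfies $\|\varpi a\|=\|a\|/2$, and all coface and
transition maps have norm $\le1$. Tuples carry the maximum norm.

\subsection*{Step 3. The equations}
We construct an index $i_0$ and open subsets
$D_k\subset W_k\times_{X_k}V_{i_0,k}$, for $0\le k\le N$, with these properties:
\begin{itemize}
\item the map $Y_k\to W_k\times_{X_k}V_{i_0,k}$ given by $s_k$ factors through $D_k$;
\item $d_j(D_k)\subset D_{k-1}$ for all $j$, if $k\ge1$;
\item $D_k\cong\bD^{\rho_k}_{V_{i_0,k}}$ over $V_{i_0,k}$, for a locally constant
function $\rho_k$.
\end{itemize}
Suppose that $D_0,\dots,D_{k-1}$ are constructed. After increasing $i_0$, the
decomposition of $Y_k$ from Step 1 extends to $V_{i_0,k}$. On each piece, choose a
quasi-compact open $Z$ that contains the image of $Y_k$ and lies both in the given chart
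and in $\bigcap_jd_j^{-1}(D_{k-1})$. (For $k=0$ the last condition is empty.) Apply
Lemma~\ref{lem:tube} to $Z$, increase $i_0$ again, and restrict the earlier polydiscs.

From now on $i\ge i_0$. Tuples of locally constant length are understood piece by
piece, and we suppress their lengths.

The face map $d_j\colon D_k\to D_{k-1}$ is given by a tuple $f_{k,j}$ of power series in
$A_{i_0}^{k,+}\langle t\rangle$. For $j<l$, the identity $d_jd_l=d_{l-1}d_j$ reads
\begin{equation}\label{eq:simp}
(\delta_lf_{k-1,j})\circ f_{k,l}=(\delta_jf_{k-1,l-1})\circ f_{k,j},
\end{equation}
where the cofaces act on coefficients.

Let $\mathcal S_i$ be the set of families $x=(x_k)_{0\le k\le N}$, where $x_k$ is a
section of $D_k$ over $V_{i,k}$. Thus $x_k$ is a tuple with entries in $A_i^{k,+}$.
Define the \emph{defect} of $x$ by
\[
\Phi(x)_{k,j}=f_{k,j}(x_k)-\delta_jx_{k-1}\qquad(1\le k\le N,\ 0\le j\le k).
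\]
A zero of $\Phi$ in $\mathcal S_i$ gives a semi-simplicial map
$V_{i,\bullet}\to W_\bullet$ over $X_\bullet$ in degrees $0,\dots,N$. The maps $s_k$
give a family $\sigma=(\sigma_k)$ with entries in the rings $A^{k,+}$ and with
$\Phi(\sigma)=0$.

Let $f'_{k,j}$ be the Jacobian matrix of $f_{k,j}$. Define operators $\alpha_x$ and
$\beta_x$ by
\begin{align*}
(\alpha_xy)_{k,j}&=f'_{k,j}(x_k)\,y_k-\delta_jy_{k-1},\\
(\beta_xe)_{k,j,l}&=\delta_le_{k-1,j}+\delta_l\bigl(f'_{k-1,j}(x_{k-1})\bigr)e_{k,l}
-\delta_je_{k-1,l-1}-\delta_j\bigl(f'_{k-1,l-1}(x_{k-1})\bigr)e_{k,j},
\end{align*}
where $2\le k\le N$ and $0\le j<l\le k$ in the second line. All power series have
integral coefficients, so Taylor's formula gives
\begin{equation}\label{eq:taylor}
\|\Phi(x+y)-\Phi(x)-\alpha_xy\|\le\|y\|^2\qquad\text{if }\|y\|\le1 .
\end{equation}
We also have
\begin{equation}\label{eq:bianchi}
\|\beta_x\Phi(x)\|\le\|\Phi(x)\|^2 .
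\end{equation}
To see this, put $e=\Phi(x)$ and evaluate \eqref{eq:simp} at $x_k$. Since
$f_{k,l}(x_k)=\delta_lx_{k-1}+e_{k,l}$, the left side equals
\[
\delta_l\delta_jx_{k-2}+\delta_le_{k-1,j}+\delta_l\bigl(f'_{k-1,j}(x_{k-1})\bigr)e_{k,l}
\]
up to an error of norm $\le\|e\|^2$. Expand the right side in the same way and use
$\delta_l\delta_j=\delta_j\delta_{l-1}$.

\subsection*{Step 4. The ring of nets}
Let $B^k$ be the ring of bounded nets $(a_i)\in\prod_iA_i^k$, modulo the closed ideal of
nets with $\|a_i\|\to0$. It is complete for the norm $\limsup_i\|a_i\|$. The natural
map $\varinjlim_iA_i^k\to B^k$ extends by continuity to a map $A^k\to B^k$ of norm
$\le1$, compatible with cofaces.

The complex $B^\bullet$, with differential $\delta=\sum(-1)^j\delta_j$, is
\emph{exact in degrees $1,\dots,N-1$}. To prove this, extend $V_{i,\bullet}$ to all
degrees by
\begin{equation}\label{eq:extend}
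V_{i,k}=\tM_kV_i\qquad(k>N).
\end{equation}
For $k\ge0$ both maps $V_{i,k}\to\tM_kV_i\to M_kV_i$ are $v$-covers. So we obtain an
affinoid hypercover of $V_{i,-1}$. By \eqref{eq:acyclic}, every cocycle $z$ of positive
degree in $A_i^\bullet$ is the coboundary of an element of norm $\le2\|z\|$. Now let
$(a_i)$ be a bounded net in degree $k\ge1$ with $\|\delta a_i\|\to0$. Write
$\delta a_i=\delta b_i$ with $\|b_i\|\to0$. Then write $a_i-b_i=\delta c_i$ with $(c_i)$
bounded. This proves exactness.

\subsection*{Step 5. The linearised equations}
Consider $\alpha_\sigma$ and $\beta_\sigma$ on tuples with entries in the rings $B^k$.
We prove that
\begin{equation}\label{eq:linear}
\ker\beta_\sigma=\operatorname{im}\alpha_\sigma\quad\text{over }B^\bullet .
\end{equation}
This is where we use that $s_k$ factors through $E_k=W_{[n]*[k]}$.

Fix $k\ge-1$. For non-empty $J\subset[n]*[k]$, pull the tangent bundle of $W_J\to X_J$
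back along $Y_k\to W_{[n]*[k]}\to W_J$. Let $\Theta_J$ be its module of global
sections, a finite projective $A^k$-module. The differentials of the face maps give
restriction maps $\Theta_J\to\Theta_{J'}$ for $J'\subset J$. Since $W_\bullet$ is a
smooth $n$-fibration, for each $w\in J$ the map
\begin{equation}\label{eq:kan}
\Theta_J\longrightarrow\varprojlim_{w\in J'\subsetneq J}\Theta_{J'}
\end{equation}
is surjective, and it is bijective if $|J|\ge n+2$.

For $S\subset[n]*[k]$, let $\sL(S)$ be the chain complex with
\[
\sL(S)_r=\bigoplus_{J\subset S,\ |J|=r+1}\Theta_J\qquad(r\ge0).
\]
Its differential $\partial$ is the alternating sum of the restriction maps.

\smallskip\noindent\emph{Claim.} Let $S'=S\sqcup\{w\}$. Then $\sL(S')/\sL(S)$ has
homology only in degree $|S|$, and it is acyclic if $|S|\ge n+1$.

\smallskip
The quotient is the total complex of the cube $(\Theta_J)_{w\in J\subset S'}$. List the
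sets $J$ of this cube as $J_1,J_2,\dots$ in order of size. Let $\Xi_a$ be the kernel of
\eqref{eq:kan} for $J=J_a$. Let $F^a\Theta_J$ consist of the elements that restrict to
zero on every $J_b\subset J$ with $b<a$. If $J\not\supset J_a$, then
$F^a\Theta_J=F^{a+1}\Theta_J$. If $J\supset J_a$, restriction embeds
$F^a\Theta_J/F^{a+1}\Theta_J$ in $\Xi_a$. This embedding is onto: an element of $\Xi_a$,
together with zeros on the earlier sets, extends one set at a time by \eqref{eq:kan}.

So the $a$-th graded piece is the total complex of the constant cube $\Xi_a$ indexed by
$J_a\subset J\subset S'$. It is acyclic unless $J_a=S'$. In that case it is $\Xi_a$ in
degree $|S|$, and this vanishes if $|S|\ge n+1$. The claim follows.

\smallskip
Adding one vertex at a time, we obtain:
\begin{enumerate}
\item[(a)] $\sL([n]*[k])/\sL([k])$ has no homology in degrees $\le k$;
\item[(b)] $\sL([n]*[k])/\sL([n])$ is acyclic.
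\end{enumerate}
These are bounded complexes of projective $A^k$-modules, so (a) and (b) remain true
after tensoring with $B^k$.

Now let $k$ range over $0,\dots,N$. With the second differential
$\delta=\sum(-1)^j\delta_j$, we get inclusions of finite double complexes
\[
\sL_1=\sL([\bullet])\otimes_{A^\bullet}B^\bullet\ \subset\
\sL_2=\sL([n]*[\bullet])\otimes_{A^\bullet}B^\bullet\ \supset\
\sL_3=\sL([n])\otimes_{A^\bullet}B^\bullet .
\]
The term with indices $(k,r)$ has total cohomological degree $k-r$. By (a),
$\Tot(\sL_2/\sL_1)$ has cohomology only in negative degrees. Together with (b), this
gives
\[
H^1(\Tot\sL_1)\hookrightarrow H^1(\Tot\sL_2)\cong H^1(\Tot\sL_3).
\]
The map $Y_k\to W_{[n]}$ factors through $Y_{-1}$. Hence
$\sL_3=Q\otimes_{A^{-1}}B^\bullet$, where $Q$ is the complex $\sL([n])$ for $k=-1$. It
consists of projective $A^{-1}$-modules in degrees $0\le r\le n$. In the row
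$Q_r\otimes B^\bullet$, total degree $1$ occurs at $k=r+1\in\{1,\dots,N-1\}$. The row is
exact there by Step 4. So $H^1(\Tot\sL_3)=0$, and therefore $H^1(\Tot\sL_1)=0$.

It remains to write out $\Tot\sL_1$ in the coordinates of Step 3. In degree $q$, take
the total differential $\partial+(-1)^{q+1}\delta$. The summands in degrees $0$, $1$,
$2$ are indexed by the sets $[k]$, $[k]\setminus\{j\}$, $[k]\setminus\{j,l\}$. Multiply
their coordinates by $1$, $(-1)^j$, $(-1)^{j+l}$ respectively. The restriction maps are
\begin{itemize}
\item $f'_{k,j}(\sigma_k)$, from $[k]$ to $[k]\setminus\{j\}$;
\item $\delta_l(f'_{k-1,j}(\sigma_{k-1}))$, from $[k]\setminus\{l\}$ to
$[k]\setminus\{j,l\}$;
\item $\delta_j(f'_{k-1,l-1}(\sigma_{k-1}))$, from $[k]\setminus\{j\}$ to
$[k]\setminus\{j,l\}$.
\end{itemize}
So the first two differentials are $\alpha_\sigma$ and $\beta_\sigma$. This proves
\eqref{eq:linear}.

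\subsection*{Step 6. Newton's method}
We show that $\Phi$ has a zero in some $\mathcal S_i$. Suppose that it has none.

Call a net $x^{(i)}\in\mathcal S_i$ \emph{convergent} if its class over $B^\bullet$ is
the image of $\sigma$. Such a net exists, because $\|\sigma\|\le1$ and the norms take
values in $2^{\mathbb Z}\cup\{0\}$. For a convergent net and any
$g\in A_{i_0}^{k,+}\langle t\rangle$, the net $g(x^{(i)}_k)$ represents the image of
$g(\sigma_k)$. This is clear for polynomials, and follows in general by uniform
approximation. Consequently $\|\Phi(x^{(i)})\|\to0$, and the operators
$\alpha_{x^{(i)}}$ and $\beta_{x^{(i)}}$ induce $\alpha_\sigma$ and $\beta_\sigma$ over
$B^\bullet$.

A \emph{move} in $\mathcal S_i$ replaces $x$ by an element $x'$ with
\[
\|x'-x\|\le\|\Phi(x)\|^{1/2},\qquad\|\Phi(x')\|\le\tfrac12\|\Phi(x)\| .
\]
An infinite sequence of moves would converge to a zero of $\Phi$, so there is no such
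sequence. Start from a convergent net $z^{(i)}$. For each $i$, make moves until reaching
an element $x^{(i)}$ from which no move is possible. Then
$\|x^{(i)}-z^{(i)}\|\le\|\Phi(z^{(i)})\|^{1/2}\to0$, so the net $x^{(i)}$ is also
convergent.

Write $\eta_i=\|\Phi(x^{(i)})\|=2^{-m_i}$, so that $0<\eta_i\to0$. Put
$e^{(i)}=\varpi^{-m_i}\Phi(x^{(i)})$. Then $\|e^{(i)}\|=1$, and
$\|\beta_{x^{(i)}}e^{(i)}\|\le\eta_i$ by \eqref{eq:bianchi}. So the class of $(e^{(i)})$
lies in $\ker\beta_\sigma$. By \eqref{eq:linear}, there are a constant $c$ and a net
$y^{(i)}$ with
\[
\|y^{(i)}\|\le c,\qquad\epsilon_i:=\|e^{(i)}-\alpha_{x^{(i)}}y^{(i)}\|\to0 .
\]
Take $i$ large and put $x'=x^{(i)}-\varpi^{m_i}y^{(i)}$. Then
$\|x'-x^{(i)}\|\le c\eta_i\le\eta_i^{1/2}\le1$. By \eqref{eq:taylor},
\[
\|\Phi(x')\|\le\max(\epsilon_i\eta_i,\ c^2\eta_i^2)\le\eta_i/2 .
\]
This is a move from $x^{(i)}$, a contradiction.

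\subsection*{Step 7. Conclusion}
For some $i$ we now have a map $V_{i,\bullet}\to W_\bullet$ over $X_\bullet$ in degrees
$0,\dots,N$. For $k\ge n+2$, consider
$W_k\to W[\partial\Delta^k]\to W[\Lambda^k_0]$. The composite is an isomorphism. The
second map is injective, because the missing face has dimension $k-1>n$ and so is
determined by one of its horns. Hence $W_k=W[\partial\Delta^k]$. Our map therefore
extends uniquely to all degrees of the hypercover \eqref{eq:extend}.

The open subset $V_{i,-1}\subset X\times\bB^{I_{-1}}$ surjects onto $X$. By
Lemma~\ref{lem:ball}, some \'etale cover $X'\to X$ lifts to it. Take
$X'_\bullet=V_{i,\bullet}\times_{V_{i,-1}}X'$. This proves Theorem~\ref{thm:sections}.
\qed

\section{Artin stacks}

\begin{defi}
An \emph{Artin $n$-groupoid} is a semi-simplicial presheaf of sets $U_\bullet$ on
$\Sous$ with the following properties. Each $U_k$ restricts to a $v$-sheaf on $\Perfd$.
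Each horn map $U_k\to U(\Lambda^k_w)$ is a smooth cover for $k\ge1$ and an isomorphism
for $k>n$.
\end{defi}

Write $|U_\bullet|_\et$ and $|U_\bullet|_v$ for its colimits in \'etale stacks and in
$v$-stacks on $\Perfd$.

\begin{thm}\label{thm:artin}
For every Artin $n$-groupoid, the map $|U_\bullet|_\et\to|U_\bullet|_v$ is an
equivalence.
\end{thm}

\begin{proof}
Augment $U_\bullet$ by $U_{-1}=|U_\bullet|_v$. This is a $v$-hypercover by (H2). By (H1)
it suffices to show that it is an \'etale hypercover. So let $m\ge0$, and let
$X\to M_mU$ be a map from an affinoid perfectoid space. We must lift it to $U_m$ \'etale
locally.

For $k\ge-1$ put
\[
P_k=U(\Delta^m*\Delta^k),\qquad Q_k=U(\partial\Delta^m*\Delta^k).
\]
In degree $-1$, the map $P_\bullet\to Q_\bullet$ is $U_m\to M_mU$. Since
$M_kQ=U(\partial\Delta^m*\partial\Delta^k)$, the object $Q_\bullet$ is a $v$-hypercover.
By induction on $k$, choose an affinoid $v$-cover $X_k\to M_kX$ on which $M_kX\to M_kQ$
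lifts to $Q_k$. This gives an affinoid hypercover $X_\bullet$ of $X$ with a map to
$Q_\bullet$ extending $X\to Q_{-1}$.

For $k\ge0$ the complex $\partial\Delta^m*\Delta^k$ is a cone. So $P_k$ and $Q_k$ do not
involve $U_{-1}$, and they are defined as presheaves on $\Sous$. By \eqref{eq:cone}, the
map $P_k\to Q_k$ is a smooth cover. Thus the $W_k=P_k\times_{Q_k}X_k$, for $k\ge0$, form
a semi-simplicial sousperfectoid space, and $W_0\to X_0$ is a smooth cover. For $k\ge1$
we have
\[
(\Delta^m*\Lambda^k_w)\cup(\partial\Delta^m*\Delta^k)=\Lambda^{m+1+k}_{m+1+w}.
\]
So $W_k\to W[\Lambda^k_w]$ is a base change of a horn map of $U_\bullet$ in degree
$m+1+k$. Hence $W_\bullet\to X_\bullet$ is a smooth $n$-fibration.

On $\Perfd$, the object $W_\bullet$ has an augmentation to $P_{-1}\times_{Q_{-1}}X$.
Theorem~\ref{thm:sections} and (H1) now give an \'etale cover $X'\to X$ and maps
\[
X'=|X'_\bullet|_v\longrightarrow|W_\bullet|_v\longrightarrow U_m\times_{M_mU}X
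\]
over $X$. This is the required lift.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
We understand Artin stacks in the usual inductive sense. Spaces (schemes, or rigid
spaces regarded as adic spaces) have level $-1$. A stack of level $r$ has an
\emph{atlas}: a smooth surjection from a space whose base changes to spaces have level
$r-1$.

Such a stack $\cY$ has a presentation by a higher groupoid; compare \cite{Pri}. Put
$U_{-1}=\cY$. Inductively let $U_k\to M_kU$ be an atlas, taken to be the identity as soon
as $M_kU$ is a space. For $k\ge1$, the map $M_kU\to U(\Lambda^k_w)$ is a base change of
$U_{k-1}\to M_{k-1}U$, and its target is a space by \eqref{eq:cone}. So the level of
$M_kU$ drops at each step until it is a space. All horn maps are smooth surjections, and
they are isomorphisms for large $k$. By construction, $U_\bullet$ is a hypercover of
$\cY$.

A rigid space $U$ defines the presheaf $\Hom(-,U)$ on $\Sous$. A scheme $U$ defines two
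presheaves, which send $T$ to the set of maps of locally ringed spaces $(T,\cO_T)\to U$,
respectively $(T,\cO_T^+)\to U$. These presheaves are $v$-sheaves on $\Perfd$, by (F1)
and because $v$-covers are topological quotient maps. The three constructions preserve
fibre products. They take smooth surjections to smooth covers and \'etale covers to
\'etale covers. For schemes, the base changes are given by relative analytification,
respectively by the generic fibre of the $\varpi$-adic completion.

In each case $U_\bullet$ thus becomes an Artin $n'$-groupoid for some $n'$, and the
\'etale stack associated with $\cY$ is $|U_\bullet|_\et$. In the algebraic case this is
the \'etale sheafification of $\cY(R)$, respectively $\cY(R^+)$. Indeed, an \'etale cover
of $\Spec R$ or $\Spec R^+$ splits \'etale locally on $\Spa(R,R^+)$. So
$U_\bullet\to\cY$ remains an \'etale hypercover after evaluation and sheafification, and
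(H1) applies. Now use Theorem~\ref{thm:artin}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
The nerve of $G\to X$ is an Artin $1$-groupoid. Its colimit in either topology is the
stack of $G$-torsors for that topology.

If $G$ is commutative, let $U_k$ be the group of simplicial $q$-cocycles on $\Delta^k$
with values in $G$. A cocycle on a cone is freely determined by its values on the
$q$-faces containing the apex. So the horn maps are projections between powers of $G$,
and they are isomorphisms for $k>q$. The colimit in either topology is the
Eilenberg--MacLane stack $K(G,q)$. Theorem~\ref{thm:artin} gives
$H^q_\et(T,G)=H^q_v(T,G)$ for every perfectoid $T$ over $X$.
\end{proof}

\section{Twisted forms: proof of Theorem \ref{C}}\label{sec:twisted}

We may assume that $X$ is affinoid. In each part we define a semi-simplicial $v$-sheaf
$W_\bullet$ over an affinoid hypercover $X_\bullet$, with $W_k$ represented by a smooth
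$X_k$-space. By (F3), the face maps are then morphisms of adic spaces, and isomorphisms
between such sheaves are isomorphisms of adic spaces. This is the only use of
characteristic $0$.

\smallskip\noindent(1)
Let $X_0\to X$ be an affinoid $v$-cover over which the sheaf $F$ is smooth. The image of
$F\times_XX_0\to X_0$ is open, and it is the preimage of the image of $F$. Since
$|X_0|\to|X|$ is a quotient map, the image of $F$ is open. After shrinking $X$, we may
assume that it is all of $X$.

Let $X_\bullet$ be the \v Cech nerve of $X_0\to X$, and put $W_k=F\times_XX_k$. This is a
smooth $0$-fibration. A map $X'_\bullet\to W_\bullet$ as in Theorem~\ref{thm:sections}
descends to a section $X'\to F$. For the last assertion, note that a torsor under a
$v$-locally smooth group is $v$-locally smooth and surjects onto its base.

\smallskip\noindent(2)
By Verdier's hypercovering theorem, a class in $H^q_v(X,H)$ is represented by a cocycle
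$c\in H(X_q)$ on an affinoid hypercover. We may assume that $H$ is smooth over $X_0$. The
pullbacks of $c$ to $X_k$ form a simplicial $q$-cocycle $c_k$ on $\Delta^k$ with values
in $H(X_k)$. Let $W_k\to X_k$ be the sheaf of $H$-valued $(q-1)$-cochains $b$ on
$\Delta^k$ with coboundary $c_k$.

On a cone, such a $b$ is freely determined by its values on the $(q-1)$-faces containing
the apex. So $W_k$ is a power of $H\times_XX_k$. The horn maps are projections, and they
are isomorphisms for $k>q-1$. Thus $W_\bullet$ is a smooth $(q-1)$-fibration. A map
$X'_\bullet\to W_\bullet$ gives an element of $H(X'_{q-1})$ with coboundary $c$. Hence the
class dies on the \'etale cover $X'$.

\smallskip\noindent(3)
Suppose that $\cG$ is a $v$-gerbe. For two objects over a perfectoid space $T$, the sheaf
of isomorphisms between them is a torsor under a $v$-locally smooth group. By (1), the
objects are \'etale locally isomorphic.

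To find objects \'etale locally, choose an affinoid hypercover $X_\bullet$ and an object
$g\in\cG(X_0)$ such that the automorphism group of $g$ is smooth and
$d_0^*g\cong d_1^*g$ on $X_1$. Let $g_0,\dots,g_k$ be the pullbacks of $g$ to $X_k$. Let
$W_k\to X_k$ be the sheaf of transitive systems of isomorphisms between them. For every
vertex $w$,
\[
W_k=\prod_{j\ne w}\Isom(g_w,g_j)\qquad\text{(product over $X_k$)},
\]
and each factor is a trivial torsor under a smooth group. So the horn maps are smooth
covers for $k=1$ and isomorphisms for $k\ge2$. Thus $W_\bullet$ is a smooth
$1$-fibration. A map $X'_\bullet\to W_\bullet$ is a descent datum on $g|_{X'_0}$, so it
gives an object of $\cG(X')$. Hence $\cG$ is an \'etale gerbe.

Conversely, suppose that $\cG$ is an \'etale gerbe. \'Etale locally on $X$, it is the
stack of \'etale torsors under a $v$-locally smooth group. By (1), this is also the stack
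of $v$-torsors. So the map from $\cG$ to its $v$-stackification is an equivalence \'etale
locally on $X$, and hence an equivalence. \qed

\section{Banded gerbes: proof of Theorem \ref{D}}

We use two results of Giraud on a band $L$ with centre $Z(L)$.
\begin{enumerate}
\item[(G1)] For $L$-gerbes $\cF$ and $\cG$, the stack $\HOM_L(\cF,\cG)$ of morphisms
inducing the identity of $L$ is a $Z(L)$-gerbe. All such morphisms are equivalences
\cite[IV, \S2.2 and 2.3.2]{Gir}.
\item[(G2)] There is a class in $H^3(Z(L))$, compatible with localisation, that vanishes
if and only if an $L$-gerbe exists \cite[VI, \S2]{Gir}.
\end{enumerate}

Call a $v$-sheaf of groups $H$ on an \'etale $X$-space \emph{good} if
\[
R^1\nu_*H=1,\qquad R^q\nu_*Z(H)=0\ \ (q>0),\qquad Z(\nu_*H)=\nu_*Z(H).
\]
This condition is local for the \'etale topology.

\begin{lem}\label{lem:good}
Admissible groups are good. Over $\Qp$, groups that are $v$-locally admissible are good.
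\end{lem}

\begin{proof}
The first two conditions follow from Corollary~\ref{B}, respectively from
Theorem~\ref{C}. Clearly $\nu_*Z(H)\subset Z(\nu_*H)$.

Conversely, let $h$ be a section of $Z(\nu_*H)$ over $T$. The unit section of $H$ is a
closed immersion, since this can be checked $v$-locally \cite[Proposition 10.11]{ECD}. So
the centraliser of $h$ is closed in $H|_T$. Its open complement $O$ is smooth,
respectively $v$-locally smooth, over $T$. Suppose that $O$ is non-empty. Then it has a
section over a non-empty \'etale $T$-space. In the smooth case this is
Theorem~\ref{thm:sections}, for a constant hypercover and $n=0$. In the other case it is
Theorem~\ref{C}(1). Such a section does not commute with $h$, a contradiction. So $O$ is
empty and $h$ is central in $H|_T$.
\end{proof}

\emph{The band $L$ is \'etale locally the band of a good group.}
In case (ii) this is Lemma~\ref{lem:good}. In case (i), the group $Z(L)$ is $v$-locally
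smooth. By Theorem~\ref{C}(2), the class in (G2) vanishes \'etale locally, so $L$-gerbes
exist \'etale locally. By Theorem~\ref{C}(3), they have objects \'etale locally. The
automorphism group of such an object has band $L$. It is therefore $v$-locally
admissible, and so it is good.

\smallskip
\emph{Construction of $L_\et$.}
Let $H$ and $H'$ be good. The central extension
\[
1\to Z(H')\to H'\to\Inn(H')\to1
\]
shows that $\nu_*H'\to\nu_*\Inn(H')$ is surjective and that $R^1\nu_*\Inn(H')=1$. The
lifts of an isomorphism $\band(H)\to\band(H')$ to an isomorphism of groups form an
$\Inn(H')$-torsor. So a lift exists \'etale locally, and any two lifts differ \'etale
locally by conjugation by a section of $\nu_*H'$. We obtain a well-defined isomorphism
$\band(\nu_*H)\to\band(\nu_*H')$, compatible with composition and restriction. Hence the
bands $\band(\nu_*H)$, for the good local representatives $H$ of $L$, glue to a band
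$L_\et$.

\smallskip
\emph{The equivalence.}
The remaining argument is formal, and follows \cite[\S3]{LWWY}. Since
$R^1\nu_*Z(L)=R^2\nu_*Z(L)=0$, the stack $\nu_*\HOM_L(\cF,\cG)$ is a gerbe on $X_\et$ by
(G1). In particular, every $L$-gerbe $\cG$ is \'etale locally equivalent to $\rB H$, with
$H$ a good representative of $L$. As $R^1\nu_*H=1$, we have $\nu_*\rB H=\rB\nu_*H$. So
$\nu_*\cG$ is a gerbe. The automorphism groups in $\cG$ of its objects are \'etale locally
isomorphic to $H$, hence are good representatives of $L$. Thus $\nu_*\cG$ is banded by
$L_\et$, functorially in $\cG$.

The map
\[
\nu_*\HOM_L(\cF,\cG)\longrightarrow\HOM_{L_\et}(\nu_*\cF,\nu_*\cG)
\]
is a morphism of gerbes on $X_\et$. On automorphism groups it is locally the identity map
$\nu_*Z(H)=Z(\nu_*H)$. So it is an equivalence, and $\nu_*$ is fully faithful over every
\'etale $X$-space. By (G1), every $L_\et$-gerbe is \'etale locally equivalent to
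$\rB\nu_*H=\nu_*\rB H$. Full faithfulness lifts the descent datum to these local
preimages, and banded gerbes satisfy descent. So $\nu_*$ is essentially surjective. \qed

\section{Two examples}

\begin{exa}[A band that is not \'etale locally trivial]\label{ex:band}
Let $K$ be the completion of $\Qp(p^{1/p^\infty})$, and let $X=\Spa(K,K^\circ)$. Let
$G\subset\mathbb G_m$ be the open unit disc around $1$. The sheaf
$\underline{\mathbb Z_p^\times}$ acts on $G$ by exponentiation. Let $H$ be the twist of
$G$ by the cyclotomic $\underline{\mathbb Z_p^\times}$-torsor on $X_v$. Then $H$ is
$v$-locally isomorphic to $G$.

The Tate modules of $H$ and $G$ differ by a Galois character of infinite order. So $H$ and
$G$ are not isomorphic over any finite extension of $K$. The groups are commutative, so
the same holds for their bands. Thus $\rB H$ is $v$-locally, but not \'etale locally,
equivalent to $\rB G$. In particular, ``neutral'' in Theorem~\ref{C}(3) cannot be replaced
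by ``equivalent to $\rB G$''.
\end{exa}

\begin{exa}[The hypothesis on the centre]\label{ex:centre}
Let $X$ be the affinoid perfectoid space of continuous $\mathbb C_p$-valued functions on
$\mathbb N\cup\{\infty\}$. Every \'etale cover of $X$ splits. Let $f(m)=p^m$ and
$f(\infty)=0$. Let $g$ agree with $f$ at even $m$ and vanish elsewhere. Let $G$ be affine
$3$-space over $X$, with the group law
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+fxy').
\]
This group is smooth and separated. Conjugation by $(a,b,c)$ sends $(x,y,z)$ to
$(x,y,z+f(ay-bx))$.

Consider the automorphism $\phi(x,y,z)=(x,y,z+gy)$. The closures of the even and of the
odd integers give a $v$-cover of $X$, and $\phi$ is inner on each of them. But
$\nu_*\phi$ is not \'etale locally inner: evaluating at $(0,1,0)$ would give a continuous
solution of $fa=g$, and there is none. So $\rB\phi$ preserves the banding of $\rB G$ on
$X_v$, while $\nu_*\rB\phi$ does not preserve the banding of $\rB\nu_*G$ on $X_\et$. For
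this $G$, direct image does not even define the functor in Theorem~\ref{D}.
\end{exa}

\end{document}
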